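\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Blow-up and global existence for the porous medium equation with reaction and arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\rho(x)u_t=\Delta(u^m)+\rho(x)u^p$ in $\R^N$, $N\ge3$, where $p>m>1$ and $\rho$ is any positive continuous function. For $p<m+1$ we give a necessary and sufficient condition on $\rho$ for the existence of nontrivial global solutions. It consists of a growth bound for the Newtonian potential of $\rho$ and an integral test of Wiener type. For $p>m+1$ global solutions exist for every density, and this fails for $p=m+1$. Consequently the Fujita exponent is always $m+\frac{b}{N-2+b}$, where $b\in[0,\infty]$ is the order of growth of the potential. When $\rho(x)\asymp|x|^{-q}$ with $q<2$, this closes the gap between the existence and blow-up ranges of Meglioli and Punzo, removes their extra hypotheses, and gives the optimal rates of decay and of propagation.
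\end{abstract}

\section{Introduction}
We ask for which densities $\rho$ the problem
\begin{equation}\label{P}
\begin{cases}
\rho(x)u_t=\Delta(u^m)+\rho(x)u^p&\text{in }\R^N\times(0,\tau)\\
u=u_0&\text{in }\R^N\times\{0\}
\end{cases}
\end{equation}
has a nontrivial nonnegative solution with $\tau=\infty$. The equation comes from a model for the temperature of a heated plasma \cite{KR}. Our only standing assumptions are $N\ge3$, $m>1$ and
\[
\rho\in C(\R^N),\quad\rho>0,\qquad u_0\in L^\infty(\R^N),\quad u_0\ge0 .
\]

For $\rho\equiv1$ the answer is classical, and it extends Fujita's theorem \cite{F} on the case $m=1$. All nontrivial solutions blow up if $1<p\le m+\frac2N$, while small data give global solutions if $p>m+\frac2N$ (see \cite{SGKM,Gal}). For $\rho=|x|^{-q}$ with $0<q<2$, Martynenko and Tedeev \cite{MT} proved global existence above the exponent $m+\frac{2-q}{N-q}$. They also proved blow-up below it, for this density and for $(1+|x|)^{-q}$. See \cite{MTS} for slowly decaying data, and \cite{IS} for radial solutions with pure power weights.

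The starting point of this paper is the work of Meglioli and Punzo \cite{MP1}, who only assume that
\begin{equation}\tag{$H$}\label{H}
k_1|x|^q\le\frac1{\rho(x)}\le k_2|x|^q\quad\text{for }|x|\ge1,
\end{equation}
with $0<k_1\le k_2$ and $0\le q<2$. Put $b=2-q$. Their main result \cite[Theorem 2.1]{MP1} provides global, compactly supported solutions for small data when
\begin{equation}\label{MPcond}
\frac{k_2}{k_1}<m+\frac{(m-1)(N-2)}b,\qquad
p>\overline p:=\frac{m(N-2+b)+\frac b{m-1}\big(m-\frac{k_2}{k_1}\big)}{N-2+\frac b{m-1}\big(m-\frac{k_2}{k_1}\big)}.
\end{equation}
They obtain blow-up for all nontrivial data if $p<m$, and also if $m\le p<\underline p$ and $q$ is small. Here $\underline p$ is given by the formula for $\overline p$ with $k_1$ and $k_2$ exchanged, so that $\underline p<\overline p$ unless $k_1=k_2$. The case $q\ge2$ and logarithmic perturbations of $q=2$ are treated in \cite{MP2,MP3}. Later, Grillo, Meglioli and Punzo \cite{GMP} obtained global solutions for every bounded density when $p>m+\frac2N$, and for all $p>m$ when a weighted Poincar\'e inequality also holds.

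Sharp criteria are known for some related problems. Kalton and Verbitsky \cite{KV} characterized the solvability of superlinear elliptic equations with arbitrary weights. Integral volume tests for Fujita blow-up were recently proved on graphs for the heat equation \cite{GHHS}, and on complete manifolds for the heat and $p$-Laplace equations \cite{QS}; see also \cite{MP4} for semilinear equations on metric measure spaces. The converses of those volume tests require additional hypotheses.

\subsection{Outline of the results}
\begin{itemize}
\item (See Theorems \ref{T1} and \ref{T2}.) For $m<p<m+1$ and any density, nontrivial global solutions exist if and only if $\rho$ satisfies two explicit conditions, \eqref{A} and \eqref{B}.
\item (See Theorems \ref{T1} and \ref{T3}.) Let $p>m$. Nontrivial global solutions exist for every density if and only if $p>m+1$.
\item (See Corollaries \ref{C1} and \ref{C2}.) We compute the Fujita exponent of every density. If $\rho$ is comparable to a radial function, the criterion reduces to an integral test on the mass of balls.
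\item (See Theorem \ref{T4}.) Under \eqref{H} alone, the threshold is $m+\frac{2-q}{N-q}$, and it belongs to the blow-up range. Above it, small solutions obey a bound of Barenblatt type with optimal exponents.
\end{itemize}
Two cases are not decided. We do not treat $p\le m$ for general densities. For $p=m+1$ we have no exact criterion among the densities that violate \eqref{log} below; none of these is polynomially bounded.

Explicit barriers are not available for a general density. For global existence we replace $u^p$ by $Q(x)u^m$ and prove a weak type estimate for the maximal function in time of the solution. The argument is modelled on Garsia's proof \cite{Gar} of Hopf's maximal ergodic theorem, and it uses the monotonicity of B\'enilan and Crandall \cite{BCr}. We then find $Q\ge u^{p-m}$ by iteration. For blow-up we compare time integrals of $u^m$ with solutions of obstacle problems. This bounds from below the mass created by the reaction, and we follow that mass through its successive doublings. Iterations on the created mass are also used in \cite{QS}.

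Section \ref{S2} contains the statements and Section \ref{S3} the background material. Global existence is proved in Section \ref{S4} and blow-up in Section \ref{S5}. Section \ref{S6} derives the consequences and gives two examples.

\section{Statements of the main results}\label{S2}
Throughout the paper $B_r=B_r(0)$ and
\[
s:=p-m,\qquad\theta:=m+1-p=1-s,\qquad d\mu:=\rho\,dx,\qquad g(x):=\min\{1,|x|^{2-N}\}.
\]
Let $Gf(x)=c_N\int|x-y|^{2-N}f(y)\,dy$ be the Newtonian potential, so that $-\Delta Gf=f$. Let $\capa$ be the capacity defined by the Dirichlet integral, so that $\capa B_r=r^{N-2}/c_N$. For $r>0$ and $0<\gamma<1$ define
\begin{gather*}
E(r):=\sup_{\R^N}G(\rho\one_{B_r}),\qquad V(r):=\mu(B_r),\\
V_\gamma(r):=\inf\big\{\mu(B_r\setminus O):\ O\text{ open},\ \capa O\le\gamma\capa B_r\big\}.
\end{gather*}
Thus $V_\gamma(r)$ is the mass left in $B_r$ after the removal of a set of relative capacity $\gamma$. For $m<p<m+1$ our two conditions are
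\begin{gather}
\sup_{r\ge1}\ r^{-(N-2)s}E(r)^\theta<\infty,\tag{$A$}\label{A}\\
\int_1^\infty\int_0^1\Big(\frac{V_\gamma(r)}\gamma\Big)^\theta d\gamma\ \frac{dr}{r^{N-1}}<\infty.\tag{$B$}\label{B}
\end{gather}
They involve $m$ and $p$ only through $p-m$. They do not change if $\rho$ is multiplied by a function lying between two positive constants.

We begin with global existence.

\begin{theorem}\label{T1}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $m<p<m+1$, and \eqref{A}, \eqref{B} are satisfied;
\item[(b)] $p=m+1$ and
\begin{equation}\label{log}
\int_1^\infty\log\big(1+E(r)\big)\,r^{1-N}dr<\infty;
\end{equation}
\item[(c)] $p>m+1$.
\end{itemize}
Then there is $\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and
\begin{equation}\label{small}
u_0\le\varepsilon,\qquad G(\rho u_0)\le\varepsilon g\quad\text{in }\R^N,
\end{equation}
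then the minimal solution $u$ of \eqref{P} is global and $u\le2\varepsilon$. Moreover, with $C=C(m)$,
\begin{equation}\label{decay}
\|u(t)\|_\infty\le C\Big[\Big(\frac{\varepsilon\,r^{2-N}}t\Big)^{\frac1m}+\Big(\frac{E(r)}t\Big)^{\frac1{m-1}}\Big]\quad\text{for all }t>0,\ r\ge1.
\end{equation}
\end{theorem}

Condition \eqref{small} holds whenever $u_0$ is supported in a given ball and $\|u_0\|_\infty$ is small enough. The next result is the converse of case (a).

\begin{theorem}\label{T2}
Let $m<p<m+1$, and suppose that \eqref{A} or \eqref{B} fails. Then for every $u_0\not\equiv0$ problem \eqref{P} has no global solution, not even a locally bounded one. In particular, the minimal solution satisfies $\|u(t)\|_\infty\to\infty$ as $t\to S^-$, for some $S<\infty$.
\end{theorem}

The range in case (c) cannot be enlarged.

\begin{theorem}\label{T3}
Let $p=m+1$. There is a smooth density $\rho\ge1$ for which the conclusion of Theorem \ref{T2} holds.
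\end{theorem}

\subsection{The Fujita exponent}

\begin{corollary}\label{C1}
For any density let
\[
b:=\limsup_{r\to\infty}\frac{\log E(r)}{\log r}\in[0,\infty],\qquad p_*:=m+\frac b{N-2+b},
\]
with $p_*=m+1$ if $b=\infty$. The conclusion of Theorem \ref{T1} holds for $p>p_*$, and that of Theorem \ref{T2} holds for $m<p<p_*$.
\end{corollary}

\begin{corollary}\label{C2}
Let $m<p<m+1$, and let $\rho$ lie between two positive multiples of a radial function. Then \eqref{P} has a global solution for some $u_0\not\equiv0$ if and only if
\begin{equation}\label{vol}
\int_1^\infty V(r)^{m+1-p}\,r^{1-N}dr<\infty.
\end{equation}
\end{corollary}

No monotonicity or doubling property is required here. For instance, let $\rho\asymp|x|^{-q}(\log|x|)^{\ell}$ at infinity, with $q<2$. Then nontrivial global solutions exist at $p=p_*$ exactly when $\ell<-\frac{N-q}{N-2}$.

\begin{theorem}\label{T4}
Assume \eqref{H} with any $0<k_1\le k_2$ and any $q<2$. Then $b=2-q$, and the following hold.
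\begin{itemize}
\item[(i)] If $m\le p\le p_*$, the conclusion of Theorem \ref{T2} holds.
\item[(ii)] Let $p>p_*$, and let $u_0$ have compact support and satisfy \eqref{small} with $\varepsilon\le\varepsilon_0$. Then there are $C_0,a>0$ such that
\begin{equation}\label{bar}
u(x,t)\le C_0(1+t)^{-\alpha}\Big[1-\frac{|x|^b}{a}(1+t)^{-\beta}\Big]_+^{\frac1{m-1}}\quad\text{in }\R^N\times(0,\infty),
\end{equation}
where
\[
\alpha=\frac{N-2+b}{(m-1)(N-2)+mb},\qquad\beta=1-\alpha(m-1).
\]
Both exponents are optimal. If $u_0\not\equiv0$, then for some $c>0$ and a.e.\ $t>0$ we have $\|u(t)\|_\infty\ge c(1+t)^{-\alpha}$, and the support of $u(t)$ is not contained in $\{|x|^b\le c(1+t)^\beta\}$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) removes the first condition in \eqref{MPcond} and replaces $\overline p$ by $p_*$, which is smaller whenever $k_1<k_2$. Part (i) removes the smallness of $q$ from \cite[Theorem 2.7]{MP1} and extends the blow-up range up to and including $p_*$. For $1<p<m$, $0\le q<2$ and continuous data, blow-up is the content of \cite[Theorem 2.6]{MP1}.
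\end{remark}

\begin{remark}
Neither \eqref{A} nor \eqref{B} can be dropped. Under \eqref{H} and for $p=p_*$, \eqref{A} holds and \eqref{B} fails. In Remark \ref{Ex1} the opposite happens; that example is also a decaying density whose Fujita exponent is not the one predicted by $V$. Remark \ref{Ex2} shows that \eqref{B} cannot be replaced by \eqref{vol}.
\end{remark}

\section{Preliminaries}\label{S3}

\begin{definition}
A global solution of \eqref{P} is a nonnegative function $u\in L^\infty_{\rm loc}(\R^N\times[0,\infty))$ such that
\[
\int_0^\infty\!\!\int_{\R^N}\big(\rho u\psi_t+u^m\Delta\psi+\rho u^p\psi\big)\,dx\,dt+\int_{\R^N}\rho u_0\psi(\cdot,0)\,dx=0
\]
for all $\psi\in C_c^\infty(\R^N\times[0,\infty))$.
\end{definition}

We use the standard theory of the Dirichlet problem
\begin{equation}\label{D}
\rho z_t=\Delta(z^m)+\rho\,\mathfrak f(x,t,z)\ \text{ in }B_R,\qquad z=0\ \text{ on }\partial B_R,\qquad z(0)=u_0,
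\end{equation}
in which $\rho$ lies between two positive constants (see \cite{ACP,Vaz} and \cite[Section 3]{MP1}). Solutions and supersolutions are very weak, with test functions vanishing on $\partial B_R$.

\begin{proposition}
Let $\mathfrak f(x,t,y)$ be measurable and locally Lipschitz in $y\ge0$, uniformly in $(x,t)$, with $\mathfrak f(x,t,0)=0$. Then \eqref{D} has a unique bounded nonnegative solution for short times. It is continuous in time with values in $L^1(B_R)$, and it can be continued as long as it stays bounded. It lies below every bounded nonnegative supersolution.
\end{proposition}

Let $u_R$ be the solution for $\mathfrak f=y^p$. As $R\to\infty$, $u_R$ increases to the \emph{minimal solution} $u$ of \eqref{P}. By comparison with $y'=y^p$, either $u$ is global and bounded on finite time intervals, or $\|u(t)\|_\infty\to\infty$ in finite time.

Functions with locally bounded Laplacian belong to $W^{2,r}_{\rm loc}$ for all $r<\infty$, and so they are of class $C^1$. For finitely many such functions $\phi_j$ we have Kato's inequality in the form
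\begin{equation}\label{kato}
\Delta\max_j\phi_j\ge\sum_j\one_{S_j}\Delta\phi_j
\end{equation}
for any measurable partition with $S_j\subset\{\phi_j=\max_i\phi_i\}$. To see this, apply the chain rule to the convex expression $\delta\log\sum_je^{\phi_j/\delta}$ and let $\delta\to0$, recalling that $\Delta\phi_i=\Delta\phi_j$ a.e.\ on $\{\phi_i=\phi_j\}$.

We write $G_\Omega$ for the Green operator of a ball $\Omega$, and also for its kernel. The maximum principle gives $G_{B_{4r}}(x,y)\ge c_N(|x-y|^{2-N}-(3r)^{2-N})$ for $|y|\le r$. Hence
\begin{equation}\label{green}
G_{B_{4r}}(x,y)\ge\tfrac13c_N|x-y|^{2-N}\quad\text{for }x,y\in\overline{B_r}.
\end{equation}
We also recall that, for a positive measure $\nu$ and an open set $O$,
\begin{equation}\label{capfact}
G\nu\le1\quad\Longrightarrow\quad\nu(O)\le\capa O.
\end{equation}
Next, $1/g(x)\le2^{N-2}(1/g(y)+|x-y|^{N-2})$ and $g(y)\le|y|^{2-N}$. This gives the usual $3G$ inequality $g(y)|x-y|^{2-N}\le2^{N-2}g(x)(|x-y|^{2-N}+|y|^{2-N})$, and therefore
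\begin{equation}\label{3G}
G(fg)\le2^{N-1}\|Gf\|_\infty\,g\quad\text{for every }f\ge0.
\end{equation}

Finally, we put \eqref{A} and \eqref{B} in dyadic form. Let $g_k:=2^{-k(N-2)}$, $A_0:=B_1$, and $A_k:=B_{2^k}\setminus B_{2^{k-1}}$ for $k\ge1$. Since $E$ is nondecreasing, \eqref{A} means that $g_k^sE(2^k)^\theta$ is bounded. For $0<s<1$ set
\begin{gather*}
\Gamma(r,\sigma):=\inf_{O\text{ open}}\big\{\capa O+\sigma\mu(B_r\setminus O)\big\}\le\min\{\capa B_r,\ \sigma V(r)\},\\
J(r):=\int_0^\infty\Gamma(r,\sigma)\,\sigma^{-1-\theta}d\sigma,\qquad I_k:=g_k^{1+s}J(2^k).
\end{gather*}
We shall often use the identity
\begin{equation}\label{min}
\int_0^\infty\min\{X,\sigma Y\}\,\sigma^{-1-\theta}d\sigma=\frac{X^sY^\theta}{s\theta}.
\end{equation}

\begin{lemma}\label{L31}
Let $0<s<1$. Then \eqref{B} holds if and only if $\sum_{k\ge0}I_k<\infty$. Moreover, with constants depending only on $N$ and $s$,
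\begin{equation}\label{Ik}
I_k\le Cg_kV(2^k)^\theta\le C'g_k^sE(2^k)^\theta.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the relation between the $K$- and $E$-functionals of interpolation theory (cf.\ \cite[Chapter 7]{BL}). Fix $r$ and let $\mathcal M(c)=\inf\{\mu(B_r\setminus O):\capa O\le c\}$. This function is nonincreasing, and $\Gamma(r,\sigma)=\inf_{c>0}(c+\sigma\mathcal M(c))$. Let $c(\sigma)$ be the length of the interval $\{c>0:c<\sigma\mathcal M(c)\}$. Then $c(\sigma)\le\Gamma(r,\sigma)\le2c(\sigma)$. By Fubini's theorem,
\[
\theta\int_0^\infty c(\sigma)\sigma^{-1-\theta}d\sigma=\int_0^\infty\Big(\frac{\mathcal M(c)}c\Big)^\theta dc=(\capa B_r)^s\int_0^1\Big(\frac{V_\gamma(r)}\gamma\Big)^\theta d\gamma.
\]
So \eqref{B} means that $\int_1^\infty J(r)\,r^{-(N-2)(1+s)-1}dr<\infty$. As $J$ is nondecreasing, this is equivalent to $\sum I_k<\infty$. The bounds \eqref{Ik} follow from \eqref{min} and from
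\begin{equation}\label{VE}
c_Nr^{2-N}V(r)\le G(\rho\one_{B_r})(0)\le E(r).\qedhere
\end{equation}
\end{proof}

\section{Global existence: proofs}\label{S4}
The hypotheses on $\rho$ enter only through the following lemma.

\begin{lemma}\label{L41}
Under the assumptions of Theorem \ref{T1} there is $C_*<\infty$ such that $\|G(\rho f^s)\|_\infty\le C_*$ for every measurable $f$ satisfying
\begin{equation}\label{weak}
0\le f\le1,\qquad\lambda\,G(\rho\one_{\{f>\lambda\}})\le g\quad\text{for all }\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
We use $f^s=s\int_0^1\lambda^{s-1}\one_{\{f>\lambda\}}d\lambda$. In case (c) this gives $G(\rho f^s)\le s/(s-1)$.

In the other cases let $D_{k,\lambda}=A_k\cap\{f>\lambda\}$. The inequality
\begin{equation}\label{ann}
\lambda\,G(\rho\one_{D_{k,\lambda}})\le g_{k-1}
\end{equation}
holds on $\overline{A_k}$ by \eqref{weak}, and hence everywhere by the maximum principle. Thus
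\begin{equation}\label{near}
G(\rho f^s\one_{A_k})\le s\int_0^1\lambda^{s-2}\min\{g_{k-1},\lambda E(2^k)\}\,d\lambda.
\end{equation}
In case (b) the right side is at most $g_{k-1}\big(1+\log_+(E(2^k)/g_{k-1})\big)$, which is summable by \eqref{log}.

In case (a) the right side of \eqref{near} is bounded uniformly in $k$, by \eqref{min} and \eqref{A}. Given $x\in A_j$, we use this bound for $|k-j|\le1$. For the other $k$ we have $|x-y|\ge2^{k-2}$ when $y\in A_k$, so that
\[
G(\rho f^s\one_{A_k})(x)\le Cg_k\int_{A_k}f^s\,d\mu.
\]
Put $\sigma=\lambda/g_{k-1}$. By \eqref{ann} and \eqref{capfact}, $\sigma\mu(D_{k,\lambda}\cap O)\le\capa O$ for every open $O$. Hence $\sigma\mu(D_{k,\lambda})\le\Gamma(2^k,\sigma)$, and integration in $\lambda$ gives $\int_{A_k}f^sd\mu\le s\,g_{k-1}^sJ(2^k)$. These annuli therefore contribute at most $C\sum I_k$, which is finite by Lemma \ref{L31}.
\end{proof}

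We now prove the maximal inequality, which is valid for every density. Set $\kappa:=2^{1/(m-1)}$.

\begin{proposition}\label{P42}
Let $u_0$ satisfy \eqref{small}. Let $Q\ge0$ be bounded and vanish outside $B_R$, and suppose that $\|G(\rho Q)\|_\infty\le2^{-N}$. Then the solution $z$ of \eqref{D} with $\mathfrak f=Q(x)y^m$ is global, and it satisfies $z\le2\varepsilon$ and \eqref{decay}. Moreover, the function $z^*:=\sup_{j\in\mathbb Z}z(\cdot,2^j)$, extended by zero, satisfies $z(t)\le\kappa z^*$ for all $t>0$ and
\begin{equation}\label{max}
\lambda\,G(\rho\one_{\{z^*>\lambda\}})\le4\kappa^2\varepsilon\,g\quad\text{for all }\lambda>0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: first bounds.} The operator $\mathcal T\psi=G(\rho Q\psi)$ has norm at most $\frac12$ on $L^\infty$, and $\mathcal Tg\le g/2$ by \eqref{3G}. The function $h=\sum_{j\ge0}\mathcal T^j(\varepsilon^m)$ satisfies $\varepsilon^m\le h\le2\varepsilon^m$ and $-\Delta h=\rho Qh$. So $h^{1/m}$ is a supersolution, $z$ is global, and $z\le2\varepsilon$.

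For $c>1$ the function $cz(x,c^{m-1}t)$ solves the same equation with a larger datum. By comparison, $t^{1/(m-1)}z(t)$ is nondecreasing (cf.\ \cite{BCr}). In particular,
\begin{equation}\label{AB}
z(t)\le\kappa z(t')\quad\text{for }t\le t'\le2t,
\end{equation}
which gives $z(t)\le\kappa z^*$.

Let $W(t)=\int_0^tz^m$ and $P(t)=G_{B_R}(\rho z(t))$. Integrating the equation in time, we get
\begin{equation}\label{dual}
W(t)+P(t)=G_{B_R}\big(\rho u_0+\rho QW(t)\big).
\end{equation}
The finite number $\omega=\|W(t)/g\|_{L^\infty(B_R)}$ therefore satisfies $\omega\le\varepsilon+\omega/2$. So $W(t)\le2\varepsilon g$. With $F:=\rho(u_0+2\varepsilon Qg)\one_{B_R}$ we obtain
\begin{equation}\label{Wsub}
\Delta W(t)\ge\rho z(t)-F\ \text{ in }B_R,\qquad P(t)\le GF\le2\varepsilon g.
\end{equation}

\emph{Step 2: the maximal inequality.} Fix $\lambda>0$ and set
\[
\Phi_j=W(2^j)-2^j\lambda^m,\qquad\Psi_n=\max\{0,\Phi_{-n},\dots,\Phi_n\}.
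\]
Each $W(t)$ is continuous and vanishes on $\partial B_R$, so $\Psi_n$ has compact support in $B_R$. Where $\Psi_n>0$, let $j=j(x)$ be the least index attaining the maximum. Let $S_n$ be the set where $\Psi_n>0$ and $j>-n$. On $S_n$ we have $\Phi_j>\Phi_{j-1}$, so by \eqref{AB}
\[
2^{j-1}\lambda^m<\int_{2^{j-1}}^{2^j}z^m\,dt\le2^{j-1}\kappa^mz(2^j)^m\quad\text{a.e.}
\]
Thus $z(2^j)>\lambda/\kappa$ there. From \eqref{kato} and \eqref{Wsub} we get
\[
\Delta\Psi_n\ge\frac\lambda\kappa\,\rho\one_{S_n}-F\quad\text{in }\R^N.
\]
Since $G(\Delta\Psi_n)=-\Psi_n\le0$, it follows that $\lambda G(\rho\one_{S_n})\le\kappa GF\le2\kappa\varepsilon g$.

For a.e.\ $x$ with $z^*(x)>2\kappa\lambda$ there is $i$ with $z(x,2^i)>2\kappa\lambda$. By \eqref{AB}, $W(x,2^{i+1})\ge2^i(2\lambda)^m$, and so $\Phi_{i+1}(x)>0$. As $\Phi_{-n}\to0$ uniformly, $x\in S_n$ for all large $n$. Fatou's lemma gives $\lambda G(\rho\one_{\{z^*>2\kappa\lambda\}})\le2\kappa\varepsilon g$, which is \eqref{max}.

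\emph{Step 3: decay.} Let $y=\|z(t)\|_\infty$ and $r\ge1$. The function $P(t)-yG(\rho\one_{B_r})$ is subharmonic in $B_r\cap B_R$. By \eqref{Wsub} and the maximum principle, $P(t)\le2\varepsilon r^{2-N}+yE(r)$ in $B_R$. By \eqref{dual}, $Z=W(2t)-W(t)$ satisfies $Z\le P(t)+\mathcal TZ$, so $\|Z\|_\infty\le2\|P(t)\|_\infty$. On the other hand, $Z\ge t\kappa^{-m}z(t)^m$ by \eqref{AB}. Hence $ty^m\le4\kappa^m(\varepsilon r^{2-N}+yE(r))$, which implies \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\varepsilon_0$ so that $(4\kappa^3\varepsilon_0)^sC_*\le2^{-N}$, and fix $R$. Let $Q_0=0$. Given $Q_n$ as in Proposition \ref{P42}, let $z_n$ be the corresponding solution and put
\[
Q_{n+1}:=(\kappa z_n^*)^s.
\]
By \eqref{max}, $f=z_n^*/(4\kappa^2\varepsilon)$ satisfies \eqref{weak}. Lemma \ref{L41} then gives $\|G(\rho Q_{n+1})\|_\infty\le(4\kappa^3\varepsilon)^sC_*\le2^{-N}$, so the construction continues.

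By comparison and induction, the bounded sequences $Q_n$ and $z_n$ are nondecreasing. Their limits $Q$ and $z$ satisfy \eqref{D} with $\mathfrak f=Qy^m$. Since $Q_{n+1}\ge z_n^s$, we have $Qz^m\ge z^p$. So $z$ is a supersolution of the problem that defines $u_R$, and $u_R\le z$. Therefore $u_R$ is global and satisfies $u_R\le2\varepsilon$ and \eqref{decay}. We conclude by letting $R\to\infty$.
\end{proof}

\section{Blow-up: proofs}\label{S5}
In this section $u$ is a global solution. Unless stated otherwise, constants depend only on $N,m,p$. Set
\[
W(t):=\int_0^tu^m,\qquad F(t):=\rho u_0+\rho\int_0^tu^p.
\]
The function $F$ is nondecreasing in $t$. By the weak formulation, for a.e.\ $t>0$,
\begin{equation}\label{Weq}
-\Delta W(t)=F(t)-\rho u(t)\quad\text{in }\R^N.
\end{equation}

\begin{lemma}\label{L51}
Let $p\ge m$. There are $c_1,L>0$ with the following property. For $\lambda>0$ put $T(\lambda):=c_1\lambda^{1-p}$. Then there is $w_\lambda\ge0$, with locally bounded Laplacian, such that a.e.\ in $\R^N$
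\begin{align}
-\Delta w_\lambda&\ge F(T(\lambda))+\lambda\rho\Big[2\Big(\frac{w_\lambda}{L\lambda^\theta}\Big)^{p/m}-1\Big],\label{ell}\\
F(2T(\lambda))&\ge2\lambda\rho\Big(\frac{w_\lambda}{L\lambda^\theta}\Big)^{p/m}.\label{prod}
\end{align}
\end{lemma}

\begin{proof}
For $T>0$ let $\chi(t)=\min\{1,(2-t/T)_+^{p/(p-1)}\}$ and $w=4\int_0^\infty\chi u^mdt$. The weak formulation gives
\[
-\Delta w=4\rho u_0+4\rho\int_0^\infty(\chi u^p+\chi'u)\,dt.
\]
By Young's inequality, $|\chi'|u\le\frac12\chi u^p+CT^{-p/(p-1)}$ on $(T,2T)$. Hence
\[
-\Delta w\ge F(T)+\rho\int_0^\infty\chi u^pdt-4C\rho\,T^{-1/(p-1)}.
\]
Choose $c_1$ so that $4CT^{-1/(p-1)}=\lambda$ when $T=T(\lambda)$. By H\"older's inequality,
\[
\int_0^\infty\chi u^pdt\ge(2T)^{-s/m}(w/4)^{p/m}.
\]
Since $(p-1)s+\theta p=m$, the right side equals $2\lambda(w/(L\lambda^\theta))^{p/m}$ for a suitable $L$. Both claims follow.
\end{proof}

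From now until the end of the proof of Theorem \ref{T2} we assume that $m<p<m+1$. Let $\Omega$ be a ball, let $\Lambda>0$, and let
\begin{equation}\label{setting}
0\le\varphi\le F(T(\Lambda))\ \text{ in }\Omega,\qquad M=\int_\Omega\varphi\,dx,\qquad H=G_\Omega\varphi.
\end{equation}
For $\lambda>0$ consider the obstacle problem
\[
K(\lambda):=\min\Big\{\frac12\int_\Omega|\nabla(H-v)|^2dx+\lambda\int_\Omega v\,d\mu:\ v\in H^1_0(\Omega),\ v\ge0\Big\}.
\]
Let $v_\lambda$ be the minimizer, and put $P_\lambda:=H-v_\lambda$ and $\nu_\lambda:=-\Delta P_\lambda$. By the classical regularity theory \cite[Chapter IV]{KS}, $v_\lambda\in W^{2,r}(\Omega)$ for all $r<\infty$, and
\begin{equation}\label{obs}
0\le\nu_\lambda\le\lambda\rho\ \text{ in }\Omega,\qquad\nu_\lambda=\lambda\rho\ \text{ in }\{v_\lambda>0\}.
\end{equation}
Thus $0\le P_\lambda\le H$. Comparing normal derivatives on $\partial\Omega$, we also get $\int_\Omega\nu_\lambda\,dx\le M$. For $w\in C(\overline\Omega)$, the maximum principle on the set $\{v_\lambda>w\}$ shows that
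\begin{equation}\label{least}
w\ge0,\quad-\Delta w\ge\varphi-\lambda\rho\ \text{ in }\Omega\quad\Longrightarrow\quad w\ge v_\lambda.
\end{equation}
Being a minimum of affine functions, $K$ is concave, and $K'(\lambda)=\int_\Omega v_\lambda\,d\mu$ for a.e.\ $\lambda$.

\begin{lemma}\label{L52}
There is $C_1\ge1$ such that, for $0<\lambda\le\Lambda$,
\[
\|P_\lambda\|_\infty\le C_1\lambda^\theta,\qquad K(\lambda)\le C_1M\lambda^\theta.
\]
\end{lemma}

\begin{proof}
Let $n(\lambda)=\|P_\lambda\|_\infty$. Since $T(\lambda)\ge T(\Lambda)$, \eqref{ell} and \eqref{least} give $w_\lambda\ge v_\lambda\ge H-n(\lambda)$. So $\zeta=w_\lambda/(L\lambda^\theta)$ exceeds $1$ in the open set
\[
D=\{H>n(\lambda)+L\lambda^\theta\}\Subset\Omega.
\]
By \eqref{ell}, $-\Delta\zeta\ge L^{-1}\lambda^s\rho\,\zeta^{p/m}$ in $D$. As in \cite{BC}, we pass to a negative power and obtain $\Delta\zeta^{-s/m}\ge\frac s{mL}\lambda^s\rho$. In view of \eqref{obs}, the function
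\[
P_{2\lambda}+\frac{2mL}s\,\lambda^\theta\zeta^{-s/m}
\]
is subharmonic in $D$. On $\partial D$ we have $\zeta\ge1$, and outside $D$ we have $P_{2\lambda}\le H\le n(\lambda)+L\lambda^\theta$. Therefore
\[
n(2\lambda)\le n(\lambda)+(1+2m/s)L\lambda^\theta.
\]
Also $n(\lambda)\le\lambda\|G_\Omega\rho\|_\infty\to0$ as $\lambda\to0$. Summing the inequality over $\lambda/2,\lambda/4,\dots$ proves the first claim. For the second, \eqref{obs} gives
\[
K(\lambda)\le\int_\Omega(P_\lambda+v_\lambda)\nu_\lambda\,dx=\int_\Omega H\nu_\lambda\,dx=\int_\Omega P_\lambda\varphi\,dx\le Mn(\lambda).\qedhere
\]
\end{proof}

Next we bound an integral of $K$ by the mass that the reaction creates.

\begin{lemma}\label{L53}
There are $C,C_2>0$ such that, for $0<\lambda'\le\Lambda$ and $T':=C_2(\lambda')^{1-p}$,
\[
\int_{\lambda'}^\Lambda K(\lambda)\,\lambda^{-1-\theta}d\lambda\le C\Big(M+\int_0^{T'}\!\!\int_\Omega u^p\,d\mu\,dt\Big).
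\]
\end{lemma}

\begin{proof}
Let $\eta=\theta/16$ and $C_2=2\max\{c_1,C_1\}$. Fix $\lambda\in[\lambda',\Lambda]$. For $j\ge0$ put $t_j=2^jT(\Lambda)$ and $\ell_j=t_j\lambda^m/\eta$. We split $\{v_\lambda>0\}$ into the sets
\[
S_0=\{v_\lambda>0,\ P_\lambda\le\ell_0\},\qquad S_j=\{v_\lambda>0,\ \ell_{j-1}<P_\lambda\le\ell_j\}\quad(j\ge1),
\]
and discard the empty ones. For the remaining indices, $2t_j\le T'$. Indeed, $t_0\le c_1\lambda^{1-p}$, while for $j\ge1$ Lemma \ref{L52} gives $\ell_j\le2C_1\lambda^\theta$ and hence $t_j\le C_1\lambda^{1-p}$.

Let $\omega_j=\lambda\rho\one_{S_j}$, so that $\sum_j\omega_j\le\nu_\lambda$. The function $G_\Omega\omega_j$ is at most $P_\lambda$, and it is harmonic in $\{P_\lambda>\ell_j\}$. Thus
\begin{equation}\label{omega}
G_\Omega\omega_j\le\ell_j\quad\text{in }\Omega.
\end{equation}

By \eqref{Weq}, for a.e.\ $t\in(t_0,T')$ we may apply \eqref{least} to $w=W(t)+G_\Omega(\rho(u(t)-\lambda)_+)$. Writing $Y_\lambda=\int_0^{T'}u^m\one_{\{u>\lambda\}}dt$, we get
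\[
v_\lambda\le t\lambda^m+Y_\lambda+G_\Omega\big(\rho(u(t)-\lambda)_+\big).
\]
Multiply by $\omega_j$, integrate over $\Omega$, and average over $t\in(t_j,2t_j)$. By \eqref{omega} and the symmetry of $G_\Omega$,
\[
\lambda\int_{S_j}v_\lambda\,d\mu\le2\eta\ell_j\int_\Omega\omega_j\,dx+\lambda\int_{S_j}Y_\lambda\,d\mu+\frac{\lambda^m}\eta\int_{t_j}^{2t_j}\!\!\int_\Omega(u-\lambda)_+\,d\mu\,dt.
\]
We sum over $j$. The time intervals are disjoint, and $\lambda^m(u-\lambda)_+\le\lambda u^m\one_{\{u>\lambda\}}$. Moreover,
\[
\sum_j\ell_j\int_\Omega\omega_j\,dx\le\ell_0M+2\int_\Omega P_\lambda\nu_\lambda\,dx\le\ell_0M+4K(\lambda).
\]
Hence, for a.e.\ $\lambda$,
\[
\lambda K'(\lambda)\le\frac\theta2K(\lambda)+2Mt_0\lambda^m+C\lambda\int_\Omega Y_\lambda\,d\mu.
\]
After multiplication by $\lambda^{-1-\theta}$ this reads
\[
\big(\lambda^{-\theta}K\big)'+\frac\theta2\lambda^{-1-\theta}K\le2Mt_0\lambda^{p-2}+C\lambda^{s-1}\int_\Omega Y_\lambda\,d\mu.
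\]
Integrate over $(\lambda',\Lambda)$. The claim follows because $(\lambda')^{-\theta}K(\lambda')\le C_1M$, $t_0\Lambda^{p-1}=c_1$, and $\int_0^\infty\lambda^{s-1}Y_\lambda\,d\lambda=\frac1s\int_0^{T'}u^pdt$.
\end{proof}

For $M>0$ and an integer $k\ge0$ define
\[
\mathcal F(M,k):=\int_{B_{2^k}}F\Big(T\big((Mg_k)^{1/\theta}\big)\Big)\,dx.
\]
This quantity is finite and nonincreasing in $M$.

\begin{proposition}\label{P54}
There are $C>0$ and an integer $d\ge2$ with the following property. If $\mathcal F(M,i)\ge M$, then for all $n\ge i$
\begin{align}
g_n^sE(2^n)^\theta&\le CM^{-s},\label{estA}\\
M^{1+s}\sum_{k=i}^nI_k&\le C\big(M+\mathcal F(2M,n+d)\big).\label{estB}
\end{align}
\end{proposition}

\begin{proof}
Put $\lambda_k=(Mg_k)^{1/\theta}$. In \eqref{setting} take $\Omega=B_{2^{n+2}}$ and $\Lambda=\lambda_i$, and let $\varphi$ be the multiple of $F(T(\Lambda))\one_{B_{2^i}}$ whose integral is $M$. By \eqref{green} there is $c_2\in(0,1]$ such that
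\[
H\ge h_k:=c_2Mg_k\quad\text{in }B_{2^k},\qquad i\le k\le n.
\]

Define $\lambda$ by $C_1\lambda^\theta=h_n/2$, so that $\lambda\le\Lambda$. By Lemma \ref{L52}, $v_\lambda>0$ in $B_{2^n}$, and so $\nu_\lambda=\lambda\rho$ there. The supremum that defines $E(2^n)$ is attained in $\overline{B_{2^n}}$. Therefore \eqref{green} gives $\frac\lambda3E(2^n)\le\|P_\lambda\|_\infty\le C_1\lambda^\theta$. This says that $E(2^n)\le C\lambda_n^{-s}$, which is \eqref{estA}.

To prove \eqref{estB}, let $\widetilde K(\lambda)=\sum_{k=i}^nh_k^2\,\Gamma(2^k,\lambda/h_k)$ for $\lambda>0$. Then
\begin{equation}\label{Kt}
\int_0^\infty\widetilde K(\lambda)\lambda^{-1-\theta}d\lambda=(c_2M)^{1+s}\sum_{k=i}^nI_k.
\end{equation}
We compare $\widetilde K$ with $K$ by Maz'ya's truncation argument \cite{Maz}. Let $O_k=\{P_\lambda>h_k/2\}$. The test function $\min\{1,(4P_\lambda/h_k-1)_+\}$ gives
\[
h_k^2\capa O_k\le16\int_{\{h_k/4<P_\lambda<h_k/2\}}|\nabla P_\lambda|^2dx.
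\]
These domains of integration are disjoint, since $h_{k+1}\le h_k/2$. On $B_{2^k}\setminus O_k$ we have $h_k\le2v_\lambda$, so $\sum_kh_k\one_{B_{2^k}\setminus O_k}\le4v_\lambda$. It follows that $\widetilde K\le32K$.

Choose $d\ge2$ so that $c_1(2g_d)^{-(p-1)/\theta}\ge C_2$. Then $C_2\lambda_n^{1-p}\le T((2Mg_{n+d})^{1/\theta})$. By Lemma \ref{L53}, the interval $(\lambda_n,\Lambda)$ contributes at most $C(M+\mathcal F(2M,n+d))$ to the integral in \eqref{Kt}.

For the two remaining intervals we use the bound $\Gamma(r,\sigma)\le\min\{\capa B_r,\sigma V(r)\}$. Together with \eqref{VE} and \eqref{estA}, it gives
\[
\widetilde K(\lambda)\le CM\sum_{k=i}^nh_k\le CM\Lambda^\theta,\qquad
\widetilde K(\lambda)\le CM\lambda\sum_{k=i}^nE(2^k)\le CM\lambda\,\lambda_n^{-s}.
\]
So each of $(\Lambda,\infty)$ and $(0,\lambda_n)$ contributes at most $CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
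Suppose that $u$ is a global solution and $u_0\not\equiv0$. We show that \eqref{A} and \eqref{B} hold. Let $M_0>0$ be the integral of $\rho u_0$ over some ball. Put $M_j=2^jM_0$ and
\[
i_j:=\inf\{k\ge0:\ \mathcal F(M_j,k)\ge M_j\}\in\mathbb N\cup\{\infty\}.
\]
Then $i_0<\infty$, and \eqref{estA} gives \eqref{A}.

Since $\mathcal F$ is finite and nonincreasing in $M$, the sequence $i_j$ is nondecreasing and tends to $\infty$. Suppose that $i_j<\infty$. If $n\ge i_j$ and $n+d<i_{j+1}$, then $\mathcal F(2M_j,n+d)<2M_j$, and \eqref{estB} yields $\sum_{k=i_j}^nI_k\le CM_j^{-s}$. This covers all but at most $d$ of the indices $k\in[i_j,i_{j+1})$. For those, $I_k\le CM_j^{-s}$ by \eqref{Ik} and \eqref{estA}. Consequently
\[
\sum_{k\ge i_0}I_k\le C\sum_{j\ge0}M_j^{-s}<\infty,
\]
and \eqref{B} follows from Lemma \ref{L31}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Now $\theta=0$ and $T(\lambda)=c_1\lambda^{-m}$. The density will consist of clusters of nested balls, each much denser than the previous one. Fix $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}$. For $n\ge1$ take a point $x_n$ with $|x_n|=8^n$, and let
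\[
\Omega_n=B_{6\cdot8^n},\qquad\delta_n=8^{-n(N-2)}/n,\qquad r_j=16^{-j}.
\]
We define
\[
\rho(x)=1+\sum_{n\ge1}\sum_{j=0}^{J_n}\frac{\delta_n}{\lambda_{n,j}\,r_j^2}\,\phi\Big(\frac{x-x_n}{r_j}\Big).
\]
The integers $J_n$ depend only on $n,N,m$ and are specified at the end of the proof.

Order the pairs $(n,j)$ lexicographically. Let $\rho_{n,j}$ be $\one_{\Omega_n}$ times the above expression, summed up to and including the term $(n,j)$. Since $G(r^{-2}\one_{B_r})\le\frac12$, we can choose the numbers $\lambda_{n,j}>0$ successively so small that
\[
\lambda_{n,j}\,G\rho_{n,j}\le\delta_n,\qquad\lambda_{n,j}\le\tfrac12\lambda_{n,j-1}\ \text{ if }j\ge1.
\]
Note that $\rho=\rho_{n,j}$ in $\Omega_n\setminus B_{r_{j+1}}(x_n)$, and in all of $\Omega_n$ if $j=J_n$.

Suppose that $u$ is a global solution with $u_0\not\equiv0$. Fix a ball $B$ such that $\varphi=\rho u_0\one_B\not\equiv0$. Let $H=G_{\Omega_n}\varphi$, and let $h$ be the minimum of $H$ on $\overline{B_1(x_n)}$. By \eqref{green} and Harnack's inequality in $B_{8^n/2}(x_n)$, for large $n$ we have $h\ge4\delta_n$ and $H\le2h$ on $\overline{B_1(x_n)}$. Fix such an $n$, omit it from $\Omega,\delta,J,\lambda_j,\rho_j$, and write $w_j=w_{\lambda_j}$.

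Let $j<J$. By \eqref{ell} and the maximum principle in $\Omega\setminus\overline{B_{r_{j+1}}(x_n)}$,
\[
w_j+\lambda_jG\rho_j\ge H-2h\Big(\frac{r_{j+1}}{|x-x_n|}\Big)^{N-2}.
\]
Hence $w_j\ge h/2-\delta\ge\delta$ on the shell $\Sigma_j=\{r_j/4<|x-x_n|<r_j/2\}$. These shells are disjoint, and $T(\lambda_J)\ge2T(\lambda_j)$. So \eqref{prod} gives
\[
F(T(\lambda_J))\ge c\,\delta^{1+p/m}\sum_{j<J}r_j^{-2}\one_{\Sigma_j}.
\]
By \eqref{green}, $G_\Omega(r_j^{-2}\one_{\Sigma_j})\ge c$ in $B_{r_J}(x_n)$. Applying \eqref{ell} and the maximum principle in $\Omega$, we find
\[
w_J\ge\ell:=cJ\delta^{1+p/m}-\delta\quad\text{in }B_{r_J}(x_n),
\]
with $c=c(N,m)$. If $\ell\ge L$, then \eqref{ell} also gives
\[
-\Delta w_J\ge\delta L^{-p/m}\ell^{1/m}r_J^{-2}\,w_J\quad\text{in }B_{r_J/2}(x_n).
\]
Since $w_J>0$ there, $\delta L^{-p/m}\ell^{1/m}$ is at most the first Dirichlet eigenvalue of $B_{1/2}$. We take $J=J_n$ so large that $\ell\ge L$ and this bound fails. This contradiction proves the theorem.
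\end{proof}

\section{The Fujita exponent: proofs and examples}\label{S6}

\begin{proof}[Proof of Corollary \ref{C1}]
If $m<p<p_*$, then $b\theta>(N-2)s$, and \eqref{A} fails. If $p_*<p<m+1$, then $b\theta<(N-2)s$, and so $\sum g_k^sE(2^k)^\theta<\infty$. This gives \eqref{A}, and also \eqref{B} by Lemma \ref{L31}. If $p_*<p=m+1$, then $b<\infty$ and \eqref{log} holds. The case $p>m+1$ is Theorem \ref{T1}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Condition \eqref{vol} means that $\sum g_kV(2^k)^\theta<\infty$. Since $V(2^k)^\theta\le\sum_{i\le k}\mu(A_i)^\theta$, it is also equivalent to $\sum g_k\mu(A_k)^\theta<\infty$. Newton's theorem on radial measures gives
\begin{equation}\label{newton}
G(\rho\one_{A_k})\le Cg_k\mu(A_k)\quad\text{for }k\ge1.
\end{equation}

Assume \eqref{vol}. Then \eqref{B} holds by Lemma \ref{L31}. Also $\mu(A_k)\le Cg_k^{-1/\theta}$, so summing \eqref{newton} gives $E(2^k)\le Cg_k^{-s/\theta}$. This is \eqref{A}.

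Conversely, by \eqref{newton} and \eqref{capfact}, every open set $O$ satisfies $\capa O\ge c/g_k$ or $\mu(A_k\setminus O)\ge\mu(A_k)/2$. Hence $\Gamma(2^k,\sigma)\ge c\min\{1/g_k,\sigma\mu(A_k)\}$, and \eqref{min} gives $I_k\ge cg_k\mu(A_k)^\theta$. So \eqref{B} implies \eqref{vol}. Theorems \ref{T1} and \ref{T2} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Under \eqref{H} we have $V(r)\asymp r^{N-q}$ for $r\ge1$. By \eqref{VE} and \eqref{newton}, $E(r)\asymp r^{2-q}$. Thus $b=2-q$.

(i) For $m<p\le p_*$ the integral in \eqref{vol} diverges, and Corollary \ref{C2} applies. Let $p=m$, and let $u$ be a global solution. Then \eqref{ell} gives $-\Delta w_\lambda\ge\rho(u_0+2w_\lambda/L-\lambda)$. The first Dirichlet eigenvalue of $-\rho^{-1}\Delta$ in $B_r$ is $O(r^{-b})$, so it is less than $2/L$ for large $r$. Testing with the positive eigenfunction $\psi$, we get $\int_{B_r}u_0\psi\,d\mu\le\lambda\int_{B_r}\psi\,d\mu$. Letting $\lambda\to0$ and then $r\to\infty$ shows that $u_0\equiv0$.

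(ii) We have $\alpha b=\beta(N-2+b)$, and $p>p_*$ means that $\alpha(p-1)>1$. The functions $u_R$ satisfy $u_R\le2\varepsilon$ and \eqref{decay}. Taking $r=t^{\beta/b}$ for $t\ge1$, we obtain
\[
u_R\le C_3(1+t)^{-\alpha}\quad\text{for all }t>0,
\]
with $C_3$ independent of $R$. Put $D=\alpha+(2C_3)^{p-1}$. Then $u_R$ also solves \eqref{D} with
\[
\mathfrak f(t,y)=y^p-2D\big(y-C_3(1+t)^{-\alpha}\big)_+.
\]

We use the profile of \cite{MP1}, but only near its free boundary. Let $k=\frac1{m-1}$ and $Z=1-|x|^b/(a(1+t)^\beta)$. For $\delta\in(0,\frac12)$ and $a\ge2$ set
\[
\bar u=C_0(1+t)^{-\alpha}\min\{\delta,Z_+\}^k,\qquad C_0=2C_3\delta^{-k}.
\]
In $\{Z>\delta\}$ we have $\bar u=2C_3(1+t)^{-\alpha}$, and $\bar u_t\ge\mathfrak f(t,\bar u)$ by the choice of $D$. In $\{0<Z<\delta\}$ we have $|x|>1$, $\Delta Z\le0$, $|x|^{b-2}/\rho\le k_2$ and $\bar u^{p-1}\le(2C_3)^{p-1}/(1+t)$. Since $\alpha m+\beta=\alpha+1$, it follows that in this region
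\[
\bar u_t-\frac{\Delta(\bar u^m)}\rho-\bar u^p\ge\frac{C_0Z^{k-1}}{(1+t)^{\alpha+1}}\Big[k\beta(1-\delta)-D\delta-\frac{k(k+1)b^2k_2C_0^{m-1}}a\Big].
\]
Choose $\delta$ small, and then $a$ large, so that the bracket is positive and $u_0$ is supported in $\{|x|^b\le a/2\}$. The function $\bar u$ is continuous. Moreover, $\bar u^m$ is $C^1$ across $\{Z=0\}$, and the singular part of $\Delta(\bar u^m)$ on $\{Z=\delta\}$ is nonpositive. Hence $\bar u$ is a supersolution for $\mathfrak f$, and $u_R\le\bar u$. Letting $R\to\infty$ gives \eqref{bar}.

Finally, since $u$ has bounded support on bounded time intervals, the weak formulation gives $\int u(t)\,d\mu\ge\int u_0\,d\mu$ for a.e.\ $t$. If $u(t)$ is supported in $\overline{B_r}$, then $\int u_0\,d\mu\le\|u(t)\|_\infty V(r)$. Together with \eqref{bar} and $\alpha=\beta(N-q)/b$, this proves both lower bounds.
\end{proof}

In the following examples $\phi$ is the function used in the proof of Theorem \ref{T3}, and $|x_k|=R_k:=4^k$ for $k\ge1$.

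\begin{remark}\label{Ex1}
Let
\[
\rho(x)=(1+|x|)^{-N-1}+\sum_k2^{-k}\phi\big(2^{-k}(x-x_k)\big).
\]
This density tends to $0$ at infinity. For $r\ge1$ it has $E(r)\asymp r^{1/2}$ and $V(r)\asymp r^{(N-1)/2}$, so $b=\frac12$. At $p=p_*$ we have $\theta=\frac{N-2}{N-3/2}$, and hence $\frac{N-1}2\theta<N-2$. Thus \eqref{A}, \eqref{vol} and \eqref{B} all hold, and global solutions exist at the Fujita exponent. For $p$ slightly below $p_*$, \eqref{vol} and \eqref{B} still hold, but \eqref{A} fails and every nontrivial solution blows up.
\end{remark}

\begin{remark}\label{Ex2}
Fix $0<s<1$. Add to $(1+|x|)^{-N-1}$ the multiples of $\phi((x-x_k)/d_k)$ with mass $M_k$, where
\[
(2d_k)^{N-2}=R_k^{N-2}k^{-1/\theta},\qquad M_k^\theta=R_k^{N-2}/k.
\]
Since $R_k^{2-N}V(2R_k)^\theta\ge1/k$, condition \eqref{vol} fails. The potential of the $k$-th bump is at most $CM_kd_k^{2-N}\le CR_k^{(N-2)s/\theta}$, so \eqref{A} holds. By the subadditivity of capacity and \eqref{min},
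\[
J(r)\le Cr^{(N-2)s}+C\sum_{R_k\le2r}d_k^{(N-2)s}M_k^\theta\le Cr^{(N-2)s}+C\sum_{R_k\le2r}R_k^{(N-2)(1+s)}k^{-1/\theta}.
\]
Hence $\sum I_k\le C+C\sum k^{-1/\theta}<\infty$. So \eqref{B} holds, and nontrivial global solutions exist.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACP} D. Aronson, M.G. Crandall, L.A. Peletier, \emph{Stabilization of solutions of a degenerate nonlinear diffusion problem}, Nonlinear Anal. 6 (1982), 1001--1022.
\bibitem{BCr} Ph. B\'enilan, M.G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.
\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem{BC} H. Brezis, X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.
\bibitem{F} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.
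\bibitem{Gal} V.A. Galaktionov, \emph{Blow-up for quasilinear heat equations with critical Fujita's exponents}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 517--525.
\bibitem{Gar} A.M. Garsia, \emph{A simple proof of E. Hopf's maximal ergodic theorem}, J. Math. Mech. 14 (1965), 381--382.
\bibitem{GMP} G. Grillo, G. Meglioli, F. Punzo, \emph{Global existence of solutions and smoothing effects for classes of reaction-diffusion equations on manifolds}, arXiv:2012.02084.
\bibitem{GHHS} Q. Gu, L. Hao, X. Huang, Y. Sun, \emph{Flow decomposition and sharp integral Fujita criteria on weighted graphs}, arXiv:2608.06715.
\bibitem{IS} R.G. Iagar, A. S\'anchez, \emph{Radial equivalence and applications to the qualitative theory for a class of non-homogeneous reaction-diffusion equations}, arXiv:2212.10644.
\bibitem{KV} N.J. Kalton, I.E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.
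\bibitem{KR} S. Kamin, P. Rosenau, \emph{Nonlinear thermal evolution in an inhomogeneous medium}, J. Math. Phys. 23 (1982), 1385--1390.
\bibitem{KS} D. Kinderlehrer, G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.
\bibitem{MT} A.V. Martynenko, A.F. Tedeev, \emph{On the behavior of solutions to the Cauchy problem for a degenerate parabolic equation with inhomogeneous density and a source}, Zh. Vychisl. Mat. Mat. Fiz. 48 (2008), 1214--1229.
\bibitem{MTS} A.V. Martynenko, A.F. Tedeev, V.N. Shramenko, \emph{The Cauchy problem for a degenerate parabolic equation with inhomogeneous density and source in the class of slowly decaying initial data}, Izv. Math. 76 (2012), 563--580.
\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{MP1} G. Meglioli, F. Punzo, \emph{Blow-up and global existence for solutions to the porous medium equation with reaction and slowly decaying density}, arXiv:1911.06043.
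\bibitem{MP2} G. Meglioli, F. Punzo, \emph{Blow-up and global existence for solutions to the porous medium equation with reaction and fast decaying density}, arXiv:1911.07305.
\bibitem{MP3} G. Meglioli, F. Punzo, \emph{Blow-up and global existence for the inhomogeneous porous medium equation with reaction}, arXiv:2007.12005.
\bibitem{MP4} G. Meglioli, F. Punzo, \emph{Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces}, arXiv:2610.01588.
\bibitem{QS} Y. Qin, Y. Sun, \emph{Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds}, arXiv:2610.22803.
\bibitem{SGKM} A.A. Samarskii, V.A. Galaktionov, S.P. Kurdyumov, A.P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, 1995.
\bibitem{Vaz} J.L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford Univ. Press, 2007.
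\end{thebibliography}

\end{document}
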